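\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[breaklinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\om}{\Omega}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mfd}{\mathcal{F}_\Delta}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\av}{Av}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Extremal rotations and perturbed Laplacians]{Extremal rotations give quantum unique ergodic perturbations of Dirichlet Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

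\begin{abstract}
Chatterjee and Galkowski proved that the Dirichlet Laplacian on a Euclidean domain, possibly with rough boundary, has quantum uniquely ergodic perturbations $-(I+S_\ep)\Delta$ with $\|S_\ep\|_{L^2\to L^2}\le\ep$, and that on smooth domains $S_\ep$ can be made small from $L^2$ to $H^\gamma$. We give a short deterministic proof of the whole theorem, including the endpoint $\gamma=1$. Random rotations are replaced by a rotation that minimizes a sum of squares, and local Weyl laws by a lower bound obtained from cut-off plane waves.
\end{abstract}

\maketitle

\section{Introduction}

A normalized Dirichlet eigenfunction of a domain is a stationary state of a quantum particle trapped in that domain. A basic problem of quantum chaos is to describe how the position and direction of the particle are distributed in such a state when the energy is large.

When the classical motion is ergodic, the distribution becomes uniform along a density one subsequence of any eigenbasis. This was shown by Shnirelman \cite{Sh}, Zelditch \cite{Z87} and Colin de Verdi\`ere \cite{CdV} for closed manifolds, and by G\'erard and Leichtnam \cite{GL} and Zelditch and Zworski \cite{ZZ} for billiards. If there are no exceptional subsequences, one speaks of \emph{quantum unique ergodicity} (QUE). Rudnick and Sarnak \cite{RuS} conjectured QUE in negative curvature, and Lindenstrauss \cite{Li} proved it for Hecke eigenfunctions on compact arithmetic surfaces. Hassell \cite{Ha} showed that it can fail for ergodic billiards. A recent survey is \cite{No}.

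Chatterjee and Galkowski \cite{CG} showed that, whatever the classical dynamics, QUE can be produced by an arbitrarily small perturbation of the operator. They cut the spectrum into windows and apply a Haar-random rotation to the eigenfunctions in each window. The Hanson--Wright inequality and the Borel--Cantelli lemma show that every rotated function behaves like the average over its window. A local Weyl law then identifies this average. For rough domains they derive that law from killed Brownian motion, heat kernel estimates and a Tauberian theorem, and for smooth domains they quote microlocal Weyl laws with remainder.

This paper gives a simpler proof of their main theorem (Theorem \ref{main} below), based on two observations. The first is that no randomness is needed. The rotation that minimizes the sum of the squares of the diagonal matrix elements works, by the parallelogram law and Bessel's inequality. The second is that a \emph{lower} bound for the window averages is enough, because a probability measure that dominates another must equal it. For $\gamma<1$ such a bound follows in a few lines from Chebyshev's inequality and the classical asymptotics for the number of eigenvalues. Section \ref{compare} says which ingredients come from earlier work.

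\section{Results}

\subsection{Definitions}
Throughout, $d\ge2$ and $\om\subset\rr^d$ is a nonempty bounded open set with $\vol(\partial\om)=0$. The \emph{regular domains} of \cite{CG} are the sets of this kind that are also connected and satisfy a condition on Brownian exit times. Neither extra condition will be used.

Functions on $\om$ are extended by zero, and $\|\cdot\|$ and $\la\cdot,\cdot\ra$ are the norm and inner product of $L^2$. Let $-\Delta$ be the Dirichlet Laplacian, with form domain $H^1_0(\om)$ and operator domain $\mfd$. Put $P=\sqrt{-\Delta}$, and let $0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $P$. We write $d\omega$ for the uniform probability measure on $\sph$, and
\[
d\mu_\om=\vol(\om)^{-1}1_\om(x)\,dx\,d\omega
\]
for the uniform probability measure on $\om\times\sph$.

\subsection{Defect measures and QUE operators}
Every sequence of unit vectors in $L^2(\om)$ that tends weakly to zero has a subsequence $(f_n)$ for which there is a probability measure $\mu$ on $\overline\om\times\sph$ with
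\begin{equation}\label{defect}
\la Af_n,f_n\ra\to\int\sigma(A)\,d\mu
\end{equation}
for all classical pseudodifferential operators $A$ of order zero on $\rr^d$ \cite{Ge,Ta}. Here $\sigma(A)$ is the principal symbol. The measures $\mu$ that arise are the \emph{defect measures} of the sequence.

\begin{defn}
A positive self-adjoint operator on $L^2(\om)$ with compact resolvent is \emph{QUE} if every sequence of normalized eigenfunctions with eigenvalues tending to infinity has $\mu_\om$ as its only defect measure.
\end{defn}

To identify defect measures we use the \emph{test operators}
\[
A_{\chi,b}=\chi\, b(D/|D|)\,\chi,\qquad \chi\in C_c^\infty(\om;\rr),\quad 0\le b\in C^\infty(\sph),
\]
where $D=-i\partial$ on $\rr^d$. They are bounded and self-adjoint. Cutting the multiplier off near $\xi=0$ changes $A_{\chi,b}$ by a compact operator, so \eqref{defect} holds for $A_{\chi,b}$, with symbol $\chi(x)^2b(\omega)$.

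\subsection{The main result}
The following statement contains \cite[Theorem 2.3]{CG}.

\begin{thm}\label{main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $\gamma=0$;
\item[(b)] $\partial\om$ is $C^\infty$ and $\gamma<1$;
\item[(c)] $\partial\om$ is $C^\infty$, the periodic billiard trajectories form a set of measure zero, and $\gamma=1$.
\end{enumerate}
Then for every $\ep>0$ there is a linear operator $S_\ep$ on $L^2(\om)$ such that:
\begin{enumerate}
\item[(i)] $\|S_\ep\|_{L^2\to L^2}\le\ep$ and $\|S_\ep\|_{L^2\to H^\gamma}\le\ep$;
\item[(ii)] $-(I+S_\ep)\Delta$, with domain $\mfd$, is positive and self-adjoint and has compact resolvent;
\item[(iii)] $-(I+S_\ep)\Delta$ is QUE.
\end{enumerate}
\end{thm}

Negative values of $\gamma$ are covered by case (a), so from now on $0\le\gamma\le1$.

\subsection{Additional results}
The proof uses a one-sided local Weyl law in the following windows. Fix $0<\delta\le\lambda_1^\gamma$ and put
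\begin{equation}\label{windows}
a_0=\lambda_1,\qquad a_{k+1}=a_k+\delta a_k^{1-\gamma},\qquad J_k=[a_k,a_{k+1}).
\end{equation}
Then $a_k\to\infty$ and $a_{k+1}\le2a_k$. Let $\Pi_k=1_{J_k}(P)$, let $E_k$ be its range, and let $n_k=\dim E_k$. Thus $L^2(\om)=\bigoplus_kE_k$. When $n_k>0$, write
\[
\av_k(A)=n_k^{-1}\tr(A\Pi_k).
\]

\begin{thm}\label{lower}
Under any of the assumptions \textup{(a)--(c)}, $n_k\to\infty$. Moreover, for each $\theta\in(0,1)$, almost every point of $\om\times\sph$ has an open neighborhood $U\times V\subset\om\times\sph$ such that
\[
\liminf_{k\to\infty}\av_k(A_{\chi,b})\ge\theta\int\chi^2b\,d\mu_\om
\]
for all test operators with $\supp\chi\subset U$ and $\supp b\subset V$. If $\gamma<1$, one can take $U\times V=\om\times\sph$.
\end{thm}

\begin{remark}
In case (b), smoothness is used only to know that the remainder in Weyl's law is $o(\lambda^{d-\gamma})$. On Lipschitz domains this remainder is $O(\lambda^{d-1}\log\lambda)$ (see \cite{NS}), so case (b) extends to them.
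\end{remark}

\subsection{Comparison with previous results}\label{compare}
The plan of rotating within windows, making the spectrum simple and solving for $S_\ep$ is that of \cite{CG}. Random rotations in spectral windows go back to Zelditch \cite{Z92,Z14}, who proved quantum ergodicity for the resulting bases. Maples \cite{Ma} proved QUE when the dimensions grow at least like a power of $k$. Theorem \ref{rot} below takes the place of all these probabilistic arguments when only existence is wanted. It treats countably many operators at once, and to apply it we need only $n_k\to\infty$. Unlike them, it says nothing about a typical rotation.

Up to normalization and an additive constant, the quantity that we minimize is the quantum variance, whose Haar average is studied in \cite{Z14}. \emph{Maximizing} it by plane rotations is the joint diagonalization method of Cardoso and Souloumiac \cite{CS}. It is classical that a single matrix can be given a constant diagonal \cite{Fi}; for pairs of matrices see Damm and Fa{\ss}bender \cite{DF}. We do not know of an earlier statement of Theorem \ref{rot}.

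Testing spectral projections on plane waves or coherent states is an idea of Berezin \cite{Be} and Li and Yau \cite{LY}; see also Frank \cite{Fr}. Using the total number of eigenvalues to rule out loss of mass at the boundary is familiar from quantum ergodicity for billiards \cite{ZZ,DZ}. For smooth domains, Theorem \ref{lower} is contained in the microlocal Weyl laws that \cite{CG} quote from \cite{DG,SV}. We prove it instead, so that the only spectral asymptotics we quote concern the counting function. Our argument for $\gamma=1$ is a one-sided form of the wave equation method of Duistermaat and Guillemin \cite{DG}. A reader who grants the laws quoted in \cite{CG} can skip Sections \ref{billiards} and \ref{fixed}.

\subsection{Outline of the proof and organization of the paper}
Section \ref{prelim} states the classical results that we use. In Section \ref{rotsec} we show that any $n$-dimensional space has an orthonormal basis whose diagonal matrix elements are all within $2/\sqrt n$ of their averages. In Section \ref{construct} we choose such a basis in each $E_k$ and assign to its elements distinct frequencies in $J_k$. The width of the windows gives the bound on $S_\ep$, and Theorem \ref{lower} shows that every defect measure dominates $\mu_\om$. Theorem \ref{lower} is proved in Appendix \ref{app}.

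\section{Preliminaries}\label{prelim}

\subsection{Weyl laws}
Let $N(\lambda)=\#\{j:\lambda_j<\lambda\}$ and $c_\om=(2\pi)^{-d}\vol(\om)\vol(B_d)$, where $B_d$ is the unit ball. The three parts of the next theorem are due, respectively, to Weyl (see \cite[Theorem XIII.78]{ReS}), Seeley \cite{Se} and Ivrii \cite{Iv}.

\begin{thm}\label{weyl}
As $\lambda\to\infty$, the difference $N(\lambda)-c_\om\lambda^d$ is $o(\lambda^d)$. If $\partial\om$ is $C^\infty$, it is $O(\lambda^{d-1})$. If, in addition, the periodic billiard trajectories have measure zero, it equals $-c'_\om\lambda^{d-1}+o(\lambda^{d-1})$ for a constant $c'_\om$.
\end{thm}

In each of the cases (a)--(c), it follows that
\begin{equation}\label{count}
n_k=N(a_{k+1})-N(a_k)\sim c_\om(a_{k+1}^d-a_k^d)\to\infty.
\end{equation}
Indeed, $a_{k+1}^d-a_k^d\ge\delta a_k^{d-\gamma}$, while the remainders at both endpoints are $o(a_k^{d-\gamma})$. In case (c) the second term changes by only $O(a_k^{d-2})$ across $J_k$.

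\subsection{The billiard flow}\label{billiards}
This subsection is needed only in case (c). Let $\partial\om$ be $C^\infty$, and let $\varphi_t$ be the unit speed billiard flow. Call $z\in\om\times\sph$ \emph{$T$-transversal} if, during the time interval $[-T,T]$, its trajectory meets $\partial\om$ finitely many times and never tangentially. These points form an open set of full measure. For $z$ in this set and $|t|\le T$, the position of $\varphi_t(z)$ is continuous in $(t,z)$, and so is its direction when the position is not on $\partial\om$. See \cite{ZZ} or \cite[Appendix A]{DZ}.

We also use propagation of singularities with transversal reflections \cite[Sections 23.2 and 24.2]{Ho}, viewing wave front sets as subsets of $\rr^d\times\sph$.

\begin{thm}\label{prop}
Let $v\in L^2(\om)$ have compact support in $\om$, let $z$ be $T$-transversal, and let $|t|\le T$. If neither $\varphi_t(z)$ nor $\varphi_{-t}(z)$ lies in $\WF(v)$, then $z\notin\WF(\cos(tP)v)$. The same holds for $\cos(t|D|)$ and the straight line flow on $\rr^d$.
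\end{thm}

\section{Extremal rotations}\label{rotsec}

\begin{thm}\label{rot}
Let $A_1,A_2,\ldots$ be self-adjoint operators on a Hilbert space, with $\sum_m\|A_m\|^2\le1$. Let $E$ be a subspace of finite dimension $n\ge1$, with orthogonal projection $\Pi$. Then $E$ has an orthonormal basis $v_1,\ldots,v_n$ such that, for every $i$,
\[
\sum_m\Big|\la A_mv_i,v_i\ra-\frac1n\tr(A_m\Pi)\Big|^2\le\frac4n.
\]
\end{thm}

\begin{proof}
To an orthonormal basis $v_1,\ldots,v_n$ of $E$, attach the vectors
\[
q_i=\big(\la A_mv_i,v_i\ra\big)_{m\ge1},\qquad r_{ij}=\big(\operatorname{Re}\la A_mv_i,v_j\ra\big)_{m\ge1}
\]
of the real space $\ell^2$, whose norm we write as $|\cdot|$. They depend continuously on the basis, and the set of orthonormal bases is compact. Choose a basis that minimizes $\sum_i|q_i|^2$.

For $i\ne j$, replacing $v_i,v_j$ by $(v_i\pm v_j)/\sqrt2$ replaces $q_i,q_j$ by $\frac12(q_i+q_j)\pm r_{ij}$. By minimality and the parallelogram law,
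\[
|q_i|^2+|q_j|^2\le\tfrac12|q_i+q_j|^2+2|r_{ij}|^2,
\qquad\text{that is,}\qquad |q_i-q_j|^2\le4|r_{ij}|^2.
\]
The last inequality is trivial for $i=j$. Averaging over $j$ and using Bessel's inequality, we get
\[
\Big|q_i-\frac1n\sum_jq_j\Big|^2\le\frac1n\sum_j|q_i-q_j|^2
\le\frac4n\sum_m\sum_j|\la A_mv_i,v_j\ra|^2
\le\frac4n\sum_m\|A_mv_i\|^2\le\frac4n.
\]
The $m$th coordinate of $\sum_jq_j$ is $\tr(A_m\Pi)$, so this is the claim.
\end{proof}

\section{Construction of the perturbed Laplacian}\label{construct}

\begin{proof}[Proof of Theorem \ref{main}]
Take the windows \eqref{windows}, with $\delta$ to be chosen below.

\emph{The basis.} The map $(\chi,b)\mapsto A_{\chi,b}$ is continuous from the supremum norms to the operator norm. Hence there is a sequence $(B_m)_{m\ge1}$ of test operators that is norm dense in the set of all of them. Apply Theorem \ref{rot} to $A_m=2^{-m}B_m/(1+\|B_m\|)$ and to each nonzero $E_k$, obtaining bases $(v_{k,i})_{1\le i\le n_k}$. Since $n_k\to\infty$,
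\begin{equation}\label{flat}
\lim_{k\to\infty}\max_i\big|\la Av_{k,i},v_{k,i}\ra-\av_k(A)\big|=0
\end{equation}
for each $A=B_m$. The maximum is a $2$-Lipschitz function of $A$ in operator norm, so \eqref{flat} holds for every test operator.

\emph{Proof of \textup{(ii)}.} Choose distinct numbers $\tau_{k,i}\in J_k$ and define
\[
Hv_{k,i}=\tau_{k,i}^2v_{k,i}.
\]
Both $H$ and $P^2$ preserve $E_k$, and on $E_k$ both lie between $a_k^2$ and $a_{k+1}^2\le4a_k^2$. So $H$ is self-adjoint on $\{f:\sum_ka_k^4\|\Pi_kf\|^2<\infty\}=\mfd$. It is positive, and it has compact resolvent and simple spectrum. Put $S_\ep=(H-P^2)P^{-2}$. Then $-(I+S_\ep)\Delta=H$ on $\mfd$.

\emph{Proof of \textup{(i)}.} The operator $P^\gamma S_\ep$ preserves each $E_k$, and its norm there is at most
\[
a_{k+1}^\gamma\,\frac{a_{k+1}^2-a_k^2}{a_k^2}\le2a_k^\gamma\,\frac{\delta a_k^{1-\gamma}\cdot3a_k}{a_k^2}=6\delta.
\]
The spaces $E_k$ are orthogonal, so $\|P^\gamma S_\ep\|\le6\delta$. Also $\|w\|+\|w\|_{H^\gamma}\le C\|P^\gamma w\|$ with $C=C(\om,\gamma)$. This is trivial for $\gamma=0$, is Poincar\'e's inequality for $\gamma=1$, and follows by interpolation in between. Taking $\delta\le\ep/(6C)$ gives (i).

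\emph{Proof of \textup{(iii)}.} Let $f_n$ be normalized eigenfunctions of $H$ with eigenvalues tending to infinity. The spectrum is simple, so $f_n$ is a unimodular multiple of some $v_{k(n),i(n)}$, and $k(n)\to\infty$. In particular $f_n\to0$ weakly. Let $\mu$ be a defect measure, and pass to a subsequence satisfying \eqref{defect}. Take $\theta$ and $U\times V$ as in Theorem \ref{lower}. If $\supp\chi\subset U$ and $\supp b\subset V$, then by \eqref{flat},
\[
\int\chi^2b\,d\mu=\lim_{n\to\infty}\av_{k(n)}(A_{\chi,b})\ge\theta\int\chi^2b\,d\mu_\om.
\]
Every nonnegative $F\in C_c^\infty(U\times V)$ is a uniform limit of finite sums of such products $\chi^2b$. Namely, use $\sum_l\chi_l(x)^2F(x_l,\omega)$, where $(\chi_l^2)$ is a fine partition of unity on the projection of $\supp F$ and $x_l\in\supp\chi_l$. Hence $\mu\ge\theta\mu_\om$ on $U\times V$. Countably many of these open sets cover $\mu_\om$-almost every point, so $\mu\ge\theta\mu_\om$ everywhere. Letting $\theta\to1$ gives $\mu\ge\mu_\om$. Both are probability measures, so $\mu=\mu_\om$.
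\end{proof}

\appendix

\section{A one-sided local Weyl law}\label{app}

We prove Theorem \ref{lower}. Its first assertion is part of \eqref{count}. Given a real $\chi\in C_c^\infty(\om)$, consider the cut-off plane waves
\[
e_\xi(x)=\chi(x)e^{ix\cdot\xi}\in\mfd.
\]
By Plancherel's theorem, $\la A_{\chi,b}v,v\ra=(2\pi)^{-d}\int b(\xi/|\xi|)\,|\la v,e_\xi\ra|^2\,d\xi$. Summing over an orthonormal basis of $E_k$ gives
\[
\tr(A_{\chi,b}\Pi_k)=(2\pi)^{-d}\int b(\xi/|\xi|)\,\|\Pi_ke_\xi\|^2\,d\xi.
\]
By \eqref{count}, $n_k\sim(2\pi)^{-d}\vol(\om)\vol\{\xi:|\xi|\in J_k\}$. In polar coordinates, therefore,
\[
\av_k(A_{\chi,b})=\frac{1+o(1)}{\vol(\om)}\int b(\omega)m_k(\omega)\,d\omega,
\qquad
m_k(\omega)=\frac{\int_0^\infty\|\Pi_ke_{r\omega}\|^2\,r^{d-1}\,dr}{\int_{J_k}r^{d-1}\,dr}.
\]
By Fatou's lemma, it suffices to show that
\begin{equation}\label{goal}
\liminf_{k\to\infty}m_k(\omega)\ge\theta\|\chi\|^2\qquad\text{whenever }\supp\chi\subset U\text{ and }\omega\in V.
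\end{equation}

\subsection{Windows of growing length}
Let $\gamma<1$, so that the length $\ell_k$ of $J_k$ tends to infinity. We have
\[
(P^2-r^2)e_{r\omega}=-(\Delta\chi+2ir\,\omega\cdot\nabla\chi)e^{irx\cdot\omega}.
\]
Since $|\lambda^2-r^2|\ge r|\lambda-r|$ for $\lambda\ge0$, it follows that
\[
\|(P-r)e_{r\omega}\|\le C_\chi:=\|\Delta\chi\|+2\|\nabla\chi\|\qquad(r\ge1).
\]
If $k$ is large and $r\in J_k$ is at distance at least $\sqrt{\ell_k}$ from both endpoints, Chebyshev's inequality gives $\|\Pi_ke_{r\omega}\|^2\ge\|\chi\|^2-C_\chi^2/\ell_k$. The remaining $r\in J_k$ carry a fraction at most $2^d/\sqrt{\ell_k}$ of $\int_{J_k}r^{d-1}dr$, because $a_{k+1}\le2a_k$. Thus $\liminf m_k(\omega)\ge\|\chi\|^2$ for all $\chi$ and $\omega$. This proves Theorem \ref{lower} in cases (a) and (b). \qed

\subsection{Windows of fixed length}\label{fixed}
In case (c), $J_k=[a_k,a_k+\delta)$. Here we compare $P$ with the free operator $|D|$.

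\begin{lmm}\label{free}
Assume \textup{(c)} and let $T>0$. Almost every point of $\om\times\sph$ has an open neighborhood $U\times V$ such that, if $\supp\chi\subset U$, $\omega\in V$ and $|t|\le T$, then
\[
\la\cos(tP)e_{r\omega},e_{r\omega}\ra-\la\cos(t|D|)e_{r\omega},e_{r\omega}\ra\to0\qquad\text{as }r\to\infty.
\]
\end{lmm}

\begin{proof}
Almost every $z_0=(x_0,\omega_0)$ is $T$-transversal and not periodic. Fix such a point and put $t_0=\frac12\dist(x_0,\partial\om)$. Choose a neighborhood $U\times V$ of $z_0$ consisting of $T$-transversal points, with $\operatorname{diam}U<t_0$, and so small that
\begin{equation}\label{noreturn}
\varphi_t(U\times V)\cap(U\times V)=\emptyset\qquad\text{for }t_0\le|t|\le T.
\end{equation}
This is possible, since otherwise there would be $z_n\to z_0$ and $t_n\to t\ne0$ with $\varphi_{t_n}(z_n)\to z_0$, and then $\varphi_t(z_0)=z_0$. The straight line flow also satisfies \eqref{noreturn}, because $\operatorname{diam}U<t_0$.

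For $|t|\le t_0$, finite speed of propagation keeps the free wave $\cos(t|D|)e_{r\omega}$ in a compact subset of $\om$. It therefore solves the Dirichlet problem and equals $\cos(tP)e_{r\omega}$.

For $t_0\le|t|\le T$, we show that both terms tend to zero. Let $W$ be either $\cos(tP)$ or $\cos(t|D|)$. Take a test operator $B=A_{\chi_1,b_1}$ with $\supp\chi_1\subset U$, $\supp b_1\subset V$, $\chi_1=1$ on $\supp\chi$, and $b_1=1$ near $\omega$. For any $v\in L^2$ we have $\WF(Bv)\subset U\times V$. By \eqref{noreturn} and Theorem \ref{prop}, $\WF(WBv)$ misses $U\times V$, so $BWBv\in C_c^\infty(U)$. By the closed graph theorem $BWB$ is bounded from $L^2$ to $H_0^1(U)$, hence compact on $L^2$. As $r\to\infty$, $e_{r\omega}\to0$ weakly, and $\|Be_{r\omega}-e_{r\omega}\|\to0$ by Plancherel's theorem. Therefore
\[
\la We_{r\omega},e_{r\omega}\ra=\la BWBe_{r\omega},e_{r\omega}\ra+o(1)\to0.\qedhere
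\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower} in case \textup{(c)}]
For each $T>0$, Selberg's minorant \cite[Chapter 1]{Mo} is a continuous integrable function $\rho:\rr\to\rr$ such that
\[
\rho\le1_{[0,\delta)},\qquad\int\rho=\delta-\frac{2\pi}T,\qquad\rho(s)=\int_{-T}^Tg(t)e^{its}\,dt
\]
with $g$ continuous. In particular $\rho$ is bounded and vanishes at infinity. Choose $T$ with $\int\rho\ge\theta\delta$, and take $U\times V$, $\chi$ and $\omega$ as in Lemma \ref{free}. Put
\[
G_k(\lambda)=\rho(\lambda-a_k)+\rho(-\lambda-a_k)=2\int_{-T}^Tg(t)e^{-ita_k}\cos(t\lambda)\,dt.
\]
Since $\rho\le0$ on $(-\infty,0)$, we have $G_k\le1_{J_k}$ on $[0,\infty)$.

Fix $s\in\rr$ and let $r=a_k+s$. For each $\eta\in\rr^d$, $|r\omega+\eta|-a_k\to s+\omega\cdot\eta$ as $k\to\infty$. Lemma \ref{free} and dominated convergence, first in $t$ and then in $\eta$, give
\begin{align*}
\|\Pi_ke_{r\omega}\|^2&\ge\la G_k(P)e_{r\omega},e_{r\omega}\ra=\la G_k(|D|)e_{r\omega},e_{r\omega}\ra+o(1)\\
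&=(2\pi)^{-d}\int G_k(|r\omega+\eta|)\,|\hat\chi(\eta)|^2\,d\eta+o(1)\\
&\longrightarrow h(s):=(2\pi)^{-d}\int\rho(s+\omega\cdot\eta)\,|\hat\chi(\eta)|^2\,d\eta.
\end{align*}
Substitute $r=a_k+s$ in the numerator of $m_k(\omega)$. The integrand is nonnegative, and $(a_k+s)^{d-1}/\int_{J_k}r^{d-1}dr\to1/\delta$ for each $s$. Fatou's lemma and Fubini's theorem now give
\[
\liminf_{k\to\infty}m_k(\omega)\ge\frac1\delta\int h(s)\,ds=\frac{\|\chi\|^2}\delta\int\rho\ge\theta\|\chi\|^2,
\]
which is \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Be} F.~A. Berezin. Covariant and contravariant symbols of operators. \emph{Math. USSR Izv.} 6 (1972), 1117--1151.

\bibitem{CS} J.-F. Cardoso and A. Souloumiac. Jacobi angles for simultaneous diagonalization. \emph{SIAM J. Matrix Anal. Appl.} 17 (1996), 161--164.

\bibitem{CG} S. Chatterjee and J. Galkowski. Arbitrarily small perturbations of Dirichlet Laplacians are quantum unique ergodic. arXiv:1603.00597.

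\bibitem{CdV} Y. Colin de Verdi\`ere. Ergodicit\'e et fonctions propres du laplacien. \emph{Comm. Math. Phys.} 102 (1985), 497--502.

\bibitem{DF} T. Damm and H. Fa{\ss}bender. Simultaneous hollowisation, joint numerical range, and stabilization by noise. arXiv:1910.08813.

\bibitem{DG} J.~J. Duistermaat and V.~W. Guillemin. The spectrum of positive elliptic operators and periodic bicharacteristics. \emph{Invent. Math.} 29 (1975), 39--79.

\bibitem{DZ} S. Dyatlov and M. Zworski. Quantum ergodicity for restrictions to hypersurfaces. \emph{Nonlinearity} 26 (2013), 35--52.

\bibitem{Fi} P.~A. Fillmore. On similarity and the diagonal of a matrix. \emph{Amer. Math. Monthly} 76 (1969), 167--169.

\bibitem{Fr} R.~L. Frank. Weyl's law under minimal assumptions. arXiv:2202.00323.

\bibitem{Ge} P. G\'erard. Microlocal defect measures. \emph{Comm. Partial Differential Equations} 16 (1991), 1761--1794.

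\bibitem{GL} P. G\'erard and \'E. Leichtnam. Ergodic properties of eigenfunctions for the Dirichlet problem. \emph{Duke Math. J.} 71 (1993), 559--607.

\bibitem{Ha} A. Hassell. Ergodic billiards that are not quantum unique ergodic. \emph{Ann. of Math.} 171 (2010), 605--618.

\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem{Iv} V.~Ya. Ivrii. Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary. \emph{Funct. Anal. Appl.} 14 (1980), 98--106.

\bibitem{LY} P. Li and S.-T. Yau. On the Schr\"odinger equation and the eigenvalue problem. \emph{Comm. Math. Phys.} 88 (1983), 309--318.

\bibitem{Li} E. Lindenstrauss. Invariant measures and arithmetic quantum unique ergodicity. \emph{Ann. of Math.} 163 (2006), 165--219.

\bibitem{Ma} K. Maples. Quantum unique ergodicity for random bases of spectral projections. arXiv:1306.3329.

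\bibitem{Mo} H.~L. Montgomery. \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}. Amer. Math. Soc., 1994.

\bibitem{NS} Yu. Netrusov and Yu. Safarov. Weyl asymptotic formula for the Laplacian on domains with rough boundaries. \emph{Comm. Math. Phys.} 253 (2005), 481--509.

\bibitem{No} S. Nonnenmacher. Quantum ergodicity and semiclassical measures: mathematical results. arXiv:2606.12098.

\bibitem{ReS} M. Reed and B. Simon. \emph{Methods of Modern Mathematical Physics IV}. Academic Press, 1978.

\bibitem{RuS} Z. Rudnick and P. Sarnak. The behaviour of eigenstates of arithmetic hyperbolic manifolds. \emph{Comm. Math. Phys.} 161 (1994), 195--213.

\bibitem{SV} Yu. Safarov and D. Vassiliev. \emph{The Asymptotic Distribution of Eigenvalues of Partial Differential Operators}. Amer. Math. Soc., 1997.

\bibitem{Se} R. Seeley. An estimate near the boundary for the spectral function of the Laplace operator. \emph{Amer. J. Math.} 102 (1980), 869--902.

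\bibitem{Sh} A.~I. Shnirelman. Ergodic properties of eigenfunctions. \emph{Uspekhi Mat. Nauk} 29 (1974), no.~6, 181--182.

\bibitem{Ta} L. Tartar. H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 193--230.

\bibitem{Z87} S. Zelditch. Uniform distribution of eigenfunctions on compact hyperbolic surfaces. \emph{Duke Math. J.} 55 (1987), 919--941.

\bibitem{Z92} S. Zelditch. Quantum ergodicity on the sphere. \emph{Comm. Math. Phys.} 146 (1992), 61--71.

\bibitem{Z14} S. Zelditch. Random orthonormal bases of spaces of high dimension. arXiv:1210.2069.

\bibitem{ZZ} S. Zelditch and M. Zworski. Ergodicity of eigenfunctions for ergodic billiards. \emph{Comm. Math. Phys.} 175 (1996), 673--682.

\end{thebibliography}

\end{document}
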